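\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tb}{\tilde b}
\newcommand{\tH}{\tilde H}

\title{Maximal real algebraic hypersurfaces in $\RP^4$\\ from maximal affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

How much topology can a real algebraic hypersurface of a given degree carry? The question goes back to A.~Harnack \cite{Har76} and to D.~Hilbert's sixteenth problem. Two classical restrictions frame it. Homology is taken with coefficients in $\mathbb{Z}_2$, and $b$ denotes the total Betti number of a space or of a pair.

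\begin{thm}
\textbf{(Smith-Thom inequality, see \cite{Bre72})} The real and complex parts of a real algebraic variety $A$ satisfy $b(\R A)\le b(\C A)$.
\end{thm}

In case of equality, $A$ is called \emph{maximal}. For non-singular hypersurfaces of degree $k$ in $\RP^1$, $\RP^2$, $\RP^3$, $\RP^4$, the respective values of $b(\C A)$ are
\begin{equation}\label{smith}
k,\qquad k^2-3k+4,\qquad k^3-4k^2+6k,\qquad k^4-5k^3+10k^2-10k+8 .
\end{equation}

\begin{thm}\label{rokhlin}
\textbf{(Rokhlin's congruence, \cite{Rok72})} For a maximal non-singular projective variety $A$ of even dimension, the Euler characteristic $\chi(\R A)$ and the signature $\sigma(\C A)$ agree modulo $16$.
\end{thm}

A hypersurface in $\RP^4$ has odd dimension, so the two invariants are compared on a double covering.

\begin{nota}\label{cover}
Let $X=\{F=0\}$ be a non-singular hypersurface of even degree $m$ in $\RP^4$, and put $X_\pm=\{\pm F\ge0\}\subset\RP^4$. The double covering $Y$ of $\mathbb{CP}^4$ branched along $\C X$ has two real structures, whose real parts $\R Y_\pm$ lie over $X_\pm$. For maximal $X$, the sign of $F$ is chosen so that $\R Y_-$ is the maximal one. One has $\sigma(Y)=\frac1{24}(5m^4-20m^2+48)$ and $h^{3,0}(\C X)=\binom{m-1}{4}$ (see \cite{DK86}).
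\end{nota}

\begin{defin}
A maximal $X$ is \emph{of type} $\chi=\sigma$ if $\chi(\R Y_-)=\sigma(Y)$. A family of maximal hypersurfaces is \emph{asymptotically of type} $\chi=\sigma$ if $\chi(\R Y_-)\sim\sigma(Y)$ as $m\to\infty$.
\end{defin}

Maximal curves and surfaces of every degree were constructed by Harnack \cite{Har76} and O.~Viro \cite{Vir79}. In arbitrary dimension, I.~Itenberg and Viro obtained asymptotically maximal families \cite{IV07}, and later maximal hypersurfaces (see the account in \cite{Dem26}). E.~Brugall\'e \cite{Bru21} explained why constructions by degeneration tend to give $\chi=\sigma$. A.~Demory's paper \cite{Dem23} has two main results, which show that this equality can fail in $\RP^4$.

\begin{thm}\label{theorem1}
\textbf{(\cite[Theorem 1.3]{Dem23})} In every even degree $m\ge10$ there is a non-singular maximal hypersurface $X$ in $\RP^4$ with more than $h^{3,0}(\C X)+1$ real components and with
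\[
\chi(\R Y_-)=\sigma(Y)-8\Big(\frac{m^3}{24}-\frac{5m^2}{8}+\frac{17m}{6}-4+\frac{\bar m}{4}\Big)<\sigma(Y),
\]
where $\bar m\in\{0,2\}$ is the residue of $m$ modulo $4$.
\end{thm}

\begin{thm}\label{theorem2}
\textbf{(\cite[Theorem 1.4]{Dem23})} There are non-singular maximal hypersurfaces in $\RP^4$, one in each even degree $m\ge8$, with $\chi(\R Y_-)\sim\sigma(Y)-\frac{m^4}{4}$. This family is not asymptotically of type $\chi=\sigma$.
\end{thm}

We give a short proof of both theorems by a single construction. Put $d_k=0$ for $k\le7$, and
\[
d_{2\kappa}=d_{2\kappa+1}=4\lfloor(\kappa-2)^2/4\rfloor\qquad\text{for }\kappa\ge4 .
\]

\begin{thm}\label{main}
Let $m\ge2$ be even, and choose $\delta_k\in\{0,d_k\}$ for $0\le k\le m$. There is a non-singular maximal hypersurface $X$ of degree $m$ in $\RP^4$ such that
\[
b_0(\R X)\ge\binom{m-1}{4}+1+\sum_k\delta_k,\qquad
\chi(\R Y_-)=\sigma(Y)-\sum_k\big(8\delta_k+4k(\delta_{k-1}+\delta_{k+1})\big),
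\]
where both sums run over the odd integers $k$ with $1\le k<m$.
\end{thm}

The argument of \cite{Dem23} triangulates a $4$-simplex, lists cycles and dual cycles case by case, and studies their linking matrix. Here only polygons are triangulated, and no list of cycles is needed. The affine equation of $X$ is $\sum t^{k^2}f_k=0$, where $f_k$ is a form of degree $k$. The topology of the surface $f_k=0$ is concentrated near one of two points, according to the parity of $k$. Exact sequences then reduce maximality to that of the affine surfaces and of the curves $f_{k-1}=f_k=0$ (Theorem \ref{stack}).

Several ideas are borrowed. Adding forms of increasing degree is Harnack's method, which Viro extended to surfaces \cite{Vir79}. Treating even and odd levels differently comes from \cite{IV07}. C.~Arnal \cite{Arn20} placed general hypersurfaces on the levels to obtain asymptotic estimates. The plane curves of Section \ref{harnack} are instances of B.~Haas's twists \cite{Haa97}. The two sources of deviation, twisted curves at even levels and double planes at odd levels, are Demory's; for the latter see also \cite{Ite97}. What is new is the maximality criterion and the way its hypotheses are met. No result of \cite{Dem23}, and no existence result for maximal surfaces or $3$-manifolds, is used.

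Section \ref{curves} deals with curves, Section \ref{stacks} with the criterion, and Section \ref{surfaces} with surfaces. The $3$-manifolds are assembled in Section \ref{threefolds}. Section \ref{special} supplies the surfaces needed when $\delta_k\ne0$ for an odd $k$; Theorem \ref{theorem2} does not depend on it. Theorems \ref{theorem1} and \ref{theorem2} are deduced in Section \ref{end}.

From now on zero sets are real, and \emph{non-singular} means without real singular points. A small perturbation removes imaginary singularities and preserves the real topology. So the bounds \eqref{smith} still apply, and it suffices to prove Theorem \ref{main} in this sense.

\section{Patchworking of plane curves}\label{curves}

\subsection{Viro's theorem}

A real polynomial $h(y_1,y_2)$ with Newton polygon $\Pi$ is \emph{non-degenerate} if $h$ and its truncations to the sides of $\Pi$ define smooth curves in $(\C^*)^2$. The moment map identifies each open quadrant with the interior of the reflected copy of $\Pi$ lying in it. The closure of the image of $\{h=0\}$, together with the signs of $h$, is the \emph{chart} of $h$.

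\begin{thm}\label{viro}
\textbf{(\cite{Vir06})} Let the linearity domains of a convex piecewise linear function $\nu$ subdivide $\Pi$ into lattice polygons. Suppose that, for each cell $\pi$, the polynomial $\sum_{v\in\pi}a_vy^v$ is non-degenerate with Newton polygon $\pi$. Then for small $t>0$ the polynomial $\sum_{v\in\Pi} a_vt^{\nu(v)}y^v$ is non-degenerate, and its chart is isotopic to the union of the charts of the cells.
\end{thm}

If all cells are primitive triangles, the chart is drawn as follows. The copy of $(i,j)$ in the quadrant with signs $(e_1,e_2)$ gets the sign of $e_1^ie_2^ja_{ij}$, and midlines of the triangles separate opposite signs.

\subsection{Harnack signs and a twist}\label{harnack}

Take a convex primitive triangulation of $\Pi$. A lattice point is \emph{even} if both its coordinates are even. The \emph{Harnack signs} are $-$ at even points and $+$ elsewhere.

For $\kappa\ge4$, let $\Theta_\kappa$ be the triangle with vertices
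\[
v_1=(1,0),\qquad v_2=(2\kappa-3,0),\qquad v_3=(2,2\kappa-3).
\]
Its two sides through $v_3$ are primitive. Suppose that $[v_1,v_2]$ lies in the interior of a side of $\Pi$, and $v_3$ in the interior of $\Pi$. Choose the triangulation so that $\Theta_\kappa$ is a union of triangles. The \emph{twisted signs} are obtained by multiplying the Harnack sign of each $(i,j)\in\Theta_\kappa$ by $(-1)^{i+j+1}$. This does not affect $v_1,v_2,v_3$. Put $\delta=0$ for the Harnack signs and $\delta=d_{2\kappa}$ for the twisted ones.

\begin{lem}\label{regions}
The complement of the curve in the chart has the following distinct regions $U_v$.
\begin{enumerate}
\item[(i)] Each lattice point $v\in\partial\Pi$ (outside $\Theta_\kappa$ in the twisted case) gives a half-disc resting on its side, or a corner if $v$ is a vertex. This region is negative exactly when $v$ is even.
\item[(ii)] Each interior lattice point $v$ gives a bounded component of $\{h\ne0\}\subset\R^2$ whose closure misses the axis $y_1=0$, and both axes in the untwisted case. The number of negative ones is $\delta$ plus the number of even interior points.
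\end{enumerate}
Besides the outer boundaries of the regions (ii), the compactified curve has exactly one component.
\end{lem}

\begin{proof}
For the Harnack signs, each of the four parity classes has a quadrant in which its sign is opposite to that of the other three. This sign is $-$ for the even class, whose quadrant is the positive one, and $+$ for the other classes. Neighbouring vertices have different parities. So in the quadrant of its class, $v$ is cut off from all its neighbours, and this defines $U_v$.

Inside $\Theta_\kappa$, the twist exchanges opposite quadrants and reverses all signs. Hence each $v\ne v_1,v_2,v_3$ still has its region, with the sign reversed if $v\in\Theta_\kappa$. The copy of $v_3$ in the quadrant $(-,+)$ is positive, and its neighbours outside $\Theta_\kappa$ are negative. The copies of $\Theta_\kappa$ in the quadrants $(-,\pm)$ form a quadrangle with primitive sides, whose three other vertices are negative. So the positive region containing this copy of $v_3$ stays in the union of its star and the quadrangle. This region is $U_{v_3}$.

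Put $a=\kappa-2$. The interior lattice points of $\Theta_\kappa$ are given by $2\le i\le 2a+1-j$ for $1\le j\le a$, and by $2\le i\le 2a+2-j$ for $a<j\le 2a$. There are $2a^2$ of them, of which $\binom a2+\lceil a/2\rceil$ are even. The twist therefore increases the number of negative regions (ii) by $2a^2-2\binom a2-2\lceil a/2\rceil=d_{2\kappa}$.

The last assertion follows from Harnack's bound, since the genus is the number of interior lattice points and the curve meets the sides as in (i).
\end{proof}

Let $h_k$ be the polynomial so obtained from the triangle with vertices $(0,0)$, $(k,0)$, $(0,k)$. It is untwisted unless stated otherwise; for $k=2\kappa\ge8$ it may be twisted along $\Theta_\kappa$. Its curve meets the axis $y_1=0$ in $k$ points and the line at infinity in $k$ points. It has $k-1$ half-discs along each of these two lines, and $\binom{k-1}2$ ovals missing both.

\begin{lem}\label{chicurve}
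For $k=2\kappa$, the set $\{h_k\ge0\}\subset\RP^2$ has Euler characteristic $k^2/4-2\delta$.
\end{lem}

\begin{proof}
The line $y_1=0$ can be pushed around its positive half-discs into $\{h_k<0\}$, so the non-orientable region is negative. Each oval therefore contributes $\pm1$, according to the sign on its inner side. The component meeting the line at infinity lies inside no other oval, and contributes $+1$. The total is $1+\binom{2\kappa-1}{2}-2\big(\binom{\kappa-1}{2}+\delta\big)=\kappa^2-2\delta$.
\end{proof}

\subsection{Snakes, zigzags and maximal space curves}

Let $I_1,I_2\subset\RP^1$ be disjoint closed arcs around the two coordinate points. Put $I=I_1\cup I_2$, and let $J$ be the closure of its complement. Consider a non-singular form $C(y,z_1,z_2)$ of degree $k$ with $C(1,0,0)<0$, and project its curve to $\RP^1$ by $z=[z_1:z_2]$. The curve is \emph{split} over a set if every fibre over that set has $k$ distinct real points. A \emph{hook} is a component of the part over $I$, or over $J$, which is an arc with both ends in the same fibre.

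\begin{defin}
The form is a \emph{snake} if its curve is split over $I$, and the part over $J$ contains $\binom{k-1}2$ circles and, for $i=1,2$, also $k-1$ hooks ending over $\partial I_i$. It is a \emph{zigzag} if its curve is split over $J$, and the part over $I$ contains $\binom{k-1}2$ circles and $2(k-1)$ hooks.
\end{defin}

For even $k$ and small $I$, the homogenization of $h_k$ is a snake, whether twisted or not. Take $y=y_2$, so that the fibres over the coordinate points are the axis $y_1=0$ and the line at infinity. The hooks come from the half-discs.

\begin{lem}\label{product}
Let $C$ be a snake of even degree $k$ and $D$ a zigzag of degree $l$. In $\RP^3$, with coordinates $[u:x:z_1:z_2]$, the cones $C(u,z)=0$ and $D(x,z)=0$ meet transversally along a curve $Z$, and
\[
b(Z)\ge kl(k+l-4)+4,\qquad \chi(\{D=0,\ C\ge0\})=l\cdot\chi(\{C\ge0\}\subset\RP^2).
\]
\end{lem}

\begin{proof}
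The curve $Z$ is the fibre product of the two plane curves over $\RP^1$. Over each point one of them is split, which gives transversality. Their circles give $l\binom{k-1}2+k\binom{l-1}2$ components of $Z$.

Over $I_i$, the zigzag has equally many hooks at the two ends. So we can form $(k-1)(l-1)$ pairs consisting of a hook of $C$ and a hook of $D$ that end over the same point. Each pair gives a circle of $Z$, made of two copies of each hook. These circles use $4(k-1)(l-1)$ of the $4kl$ points of $Z$ over $\partial I$, so there is at least one more component. In total we have $\frac12kl(k+l-4)+2$ components.

Let $V=\{C\ge0\}\subset\RP^2$. Over $J$, and over $\partial J$, the set $\{D=0,\ C\ge0\}$ consists of $l$ copies of the corresponding part of $V$. Over $I_i$, the set $V$ is a product $\Phi\times I_i$. There our set is the product of $\Phi$ with a compact $1$-manifold having $2l$ boundary points, so its Euler characteristic is $l\chi(\Phi)$. The formula follows by additivity.
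\end{proof}

\section{Stacks and their maximality}\label{stacks}

\subsection{Shells and layers}

\begin{defin}
Let $g$ be a polynomial of degree $k$ on $\R^n$, with leading form $\hat g$. It is \emph{regular} if $\{g=0\}\subset\R^n$ and $\{\hat g=0\}\subset\RP^{n-1}$ are non-singular. It is an \emph{M-polynomial} if moreover $b(\{g=0\})\ge(k-1)^n+1$. We write $c(g)$ for the number of compact components of $\{g=0\}$.
\end{defin}

Let $f_0,\dots,f_m$ be non-zero forms on $\R^n$ with $\deg f_k=k$. Suppose that the hypersurfaces $Q_k=\{f_k=0\}\subset\RP^{n-1}$ are non-singular and that consecutive ones are transversal. Their \emph{stack} is
\[
F=\sum_{k=0}^m t^{k^2}f_k ,
\]
where $t>0$ is small and is always chosen last. Use polar coordinates $r\ge0$, $\theta\in S^{n-1}$, and put $r_k=t^{-2k}$. The \emph{$k$-th shell} is the set $r_{k-1}\le r\le r_k$. A point is said to lie \emph{over} its direction in $\RP^{n-1}$.

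\begin{lem}\label{shell}
The polynomial $F$ is regular. It has the sign of $f_0$ for $r\le r_0$, and the partition of $\{r\ge r_m\}$ by its sign is a product. The $k$-th shell, partitioned by the sign of $F$, is diffeomorphic to $[0,1]\times S^{n-1}$, partitioned by the sign of
\[
\varphi_k(\lambda,\theta)=(1-\lambda)f_{k-1}(\theta)+\lambda f_k(\theta).
\]
\end{lem}

\begin{proof}
Write $F=\sum\omega_jf_j(\theta)$ with $\omega_j=t^{j^2}r^j$, so that $\omega_{j+1}/\omega_j=t^{2j+1}r$. On the $k$-th shell, $\lambda=\omega_k/(\omega_{k-1}+\omega_k)$ runs from $\frac t{1+t}$ to $\frac1{1+t}$, and $F/(\omega_{k-1}+\omega_k)=\varphi_k+O(t)$. The estimate also holds for the $\theta$-derivatives and, away from $\lambda=0,1$, for the $\lambda$-derivative. By transversality, $d\varphi_k\ne0$ on $\{\varphi_k=0\}$. Near $\lambda=0,1$ we even have $d_\theta\varphi_k\neq0$ on this set. So the linear homotopy between the two functions has no singular zero, in the shell or on its boundary, and the isotopy lemma applies. Likewise $F=f_0+O(t)$ for $r\le r_0$, and $F/\omega_m=f_m+O(t)$ for $r\ge r_m$.
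\end{proof}

On the sphere $r=r_k$, the identifications given by the two adjacent shells agree up to isotopy, since both come from $F/\omega_k=f_k+O(t)$. Fix a compact set disjoint from $Q_{k-1}\cup Q_k$. Since $f_{k-1}f_k$ is odd, $F$ has exactly one zero in the $k$-th shell over each point of this set.

Let $1\le k<m$, and let $K\subset\RP^{n-1}$ be a compact set on which $f_{k-1}f_{k+1}>0$. The \emph{$k$-th layer} over $K$ is the set of zeros of $F$ over $K$ with $r_{k-1}<r<r_{k+1}$.

\begin{lem}\label{layer}
The layer is open and closed in the set of zeros of $F$ over $K$. It has no point over $Q_k$, and two points over each point of any prescribed compact subset of $K\setminus Q_k$.
\end{lem}

\begin{proof}
Over $K$, the term of index $k\pm1$ dominates on the sphere $r=r_{k\pm1}$. Over $K\cap Q_k$, these two terms have the same sign, and their sum dominates between the two spheres. Away from $Q_k$, each of the two shells gives one point.
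\end{proof}

\subsection{Concentrated stacks}\label{concentrated}

Let $n\in\{3,4\}$, and use coordinates $(u,x,z)\in\R\times\R\times\R^{n-2}$. Let $g_0=-1$. For $1\le k\le m$, let $g_k(y,z)$ be a regular polynomial of degree $k$ in $n-1$ variables in which $y^k$ has a negative coefficient. Put $C_k=\{\hat g_k=0\}\subset\RP^{n-2}$ and
\begin{equation}\label{forms}
f_k=(\varepsilon x)^k g_k\Big(\frac u{\varepsilon x},\frac z{\varepsilon x}\Big)\quad(k\text{ even}),\qquad
f_k=(\varepsilon u)^k g_k\Big(\frac x{\varepsilon u},\frac z{\varepsilon u}\Big)\quad(k\text{ odd}).
\end{equation}
Thus $Q_k$ is a copy of the projective closure of $\{g_k=0\}$. As $\varepsilon\to0$, the form $f_k$ tends to $\hat g_k(u,z)$ or to $\hat g_k(x,z)$. The limit defines a cone with vertex $p_k=[0:1:0]$ for even $k$, and $p_k=[1:0:0]$ for odd $k$. Assume that the cones of indices $k-1$ and $k$ meet transversally.

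Fix small disjoint round closed balls around the two vertices, and let $B_k$ be the one containing $p_k$. For small $\varepsilon>0$, the following hold.
\begin{enumerate}
\item[(a)] The hypersurfaces $Q_{k\pm1}$ miss $B_k$, and $f_{k-1}f_{k+1}>0$ on $B_k$. The intersection $Z_k=Q_{k-1}\cap Q_k$ is transversal and isotopic to that of the cones.
\item[(b)] In the coordinates of $g_k$, the ball $B_k$ is as large as we wish. The complement of its two lifts in $S^{n-1}$ is a product $S^{n-2}\times(-1,1)$, on which $f_k$ has the sign of $\hat g_k$ on the first factor.
\end{enumerate}
We call the stack $F$ of these forms the \emph{concentrated stack} of $g_1,\dots,g_m$.

By Lemma \ref{layer}, for $k<m$ the $k$-th layer contains a compact component of $\{F=0\}$ over each bounded component of $\{g_k\ne0\}$. There are at least $c(g_k)$ such bounded components, so
\begin{equation}\label{compact}
c(F)\ge c(g_1)+\dots+c(g_{m-1}).
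\end{equation}

\begin{thm}\label{stack}
Suppose that $g_1,\dots,g_m$ are M-polynomials. For $2\le k\le m$, suppose that $b(Z_k)\ge k(k-1)$ if $n=3$, and that $b(Z_k)\ge k(k-1)(2k-5)+4$ if $n=4$. Then $F$ is an M-polynomial.
\end{thm}

\subsection{Proof of Theorem \ref{stack}}

We write $\tb=b-1$ for non-empty spaces. The exact sequence of a pair gives
\begin{equation}\label{pair}
b(V,A)=b(V)+b(A)-2\operatorname{rk}\big(H_*(A)\to H_*(V)\big),
\end{equation}
and hence
\begin{equation}\label{mono}
b(V,A)\ge b(A)+b(V,A')-b(A')\qquad\text{whenever }A\subset A'\subset V .
\end{equation}
We use Lefschetz duality in a closed manifold $V$ in two forms. For a closed submanifold $A$, one has $b(V,A)=b(V\setminus A)$. For transversal closed hypersurfaces $Q$ and $Q'$, the number
\[
\beta(Q,Q')=b(V\setminus Q,\ Q'\setminus Q)
\]
is symmetric in $Q$ and $Q'$. The second form is duality for $V$ cut along $Q\cup Q'$, whose boundary is divided into two parts.

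Fix a sign $s=\pm1$, and put $P_k=\{sf_k>0\}\subset S^{n-1}$. For odd $k$, this set projects homeomorphically onto $\RP^{n-1}\setminus Q_k$. In that case let $E_k\cong\RP^{n-2}\setminus C_k$ be its part over the hyperplane at infinity of $g_k$. By (b), the part of $P_k$ not lying over $B_k$ deformation retracts to $E_k$. The symmetry of $\beta$ gives
\begin{equation}\label{odd1}
b(P_k,E_k)=b(\R^{n-1},\{g_k=0\})\ge(k-1)^{n-1}\qquad(k\text{ odd}).
\end{equation}
A hypersurface $Q\subset\RP^d$ of odd degree carries $H_i(\RP^d)$ for all $i<d$. So $\tb(\RP^d\setminus Q)=b(Q)-d$ by \eqref{pair}. Together with \eqref{smith}, this gives
\begin{equation}\label{odd2}
\tb(E_k)=b(C_k)-n+2,\qquad \tb(P_k)+\tb(E_k)\le(k-1)^{n-1}\qquad(k\text{ odd}).
\end{equation}

The first lemma will show that a new shell destroys no homology, and the second that it creates enough.

\begin{lem}\label{kernels}
For $1\le k<m$, the maps $H_*(P_k)\to H_*(P_k\cup P_{k-1})$ and $H_*(P_k)\to H_*(P_k\cup P_{k+1})$ have the same kernel.
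\end{lem}

\begin{proof}
Write $P=P_k$ and $N=P_{k\pm1}$, and let $B,B'$ be the two lifts of $B_k$. By (a), each lift is either contained in $N$ or disjoint from $N$, in the same way for both choices of $N$. We show that this information determines the kernel.

Suppose that $B\subset N$ and $B'\cap N=\emptyset$. Then
\[
P\cup\operatorname{int}B\ \subset\ P\cup N\ \subset\ P\cup(S^{n-1}\setminus B').
\]
Each outer space is the union of $P$ and a contractible open set. By (b), the inclusion $P\cap\operatorname{int}B\subset P\setminus B'$ is a homotopy equivalence. By Mayer-Vietoris, the composite inclusion is then an isomorphism on homology. So the kernel is that of $H_*(P)\to H_*(P\cup\operatorname{int}B)$.

In the two remaining cases $k$ is odd. Suppose that $N$ misses $B\cup B'$. By Mayer-Vietoris, a class in the kernel comes from $P\cap N$, hence from $\tH_*(E_k)$. But $\tH_*(E_k)\to\tH_*(P)$ is zero by \eqref{pair}, \eqref{odd1} and \eqref{odd2}. So the kernel is zero.

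Finally, suppose that $N\supset B\cup B'$. By (b), there is an exact sequence
\[
\tH_*(E_k)\to\tH_*(P\cap B)\oplus\tH_*(P\cap B')\to\tH_*(P).
\]
The two sets in the middle are homotopy equivalent to $\{g_k>0\}$ and $\{g_k<0\}$. So the middle term has dimension $\tb(\{g_k=0\})\ge(k-1)^{n-1}$. By \eqref{odd2}, the second arrow is onto. Its image dies in the balls $B,B'\subset N$, so the kernel is $\tH_*(P)$.
\end{proof}

\begin{lem}\label{count}
For $2\le k\le m$, one has $\sum_{s=\pm1}b(P_{k-1}\cup P_k,P_{k-1})\ge(k-1)^n-(k-2)^n$.
\end{lem}

\begin{proof}
By excision, each pair may be replaced by $\{sf_k>0,\ sf_{k-1}\le0\}$ relative to its boundary. Since $f_{k-1}f_k$ is odd, the disjoint union of these two sets is $\RP^{n-1}\setminus Q_k$ cut along $Q_{k-1}$. So the sum equals $\beta(Q_k,Q_{k-1})=\beta(Q_o,Q_e)$, where $\{o,e\}=\{k-1,k\}$ and $o$ is odd.

By (a), $Q_e$ misses $B_o$. Also $Z_k$ lies in $Q_e\setminus B_e$, which deformation retracts to $C_e$ by (b). Applying \eqref{mono} twice, we get
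\begin{align*}
\beta(Q_o,Q_e)&\ge b(Q_e\setminus Z_k)+b(P_o,E_o)-b(E_o),\\
b(Q_e\setminus Z_k)=b(Q_e,Z_k)&\ge b(Z_k)+b(Q_e,C_e)-b(C_e).
\end{align*}
Here $b(Q_e,C_e)=b(\{g_e=0\})\ge(e-1)^{n-1}+1$. With \eqref{odd1} and \eqref{odd2}, this yields
\[
\beta(Q_o,Q_e)\ge(k-1)^{n-1}+(k-2)^{n-1}+b(Z_k)-b(C_{k-1})-b(C_k)+n-2 .
\]
By \eqref{smith}, $b(C_{k-1})+b(C_k)$ is at most $2k-1$ if $n=3$, and at most $2k^2-8k+12$ if $n=4$. Substituting these bounds and the assumed bound on $b(Z_k)$ gives $(k-1)^n-(k-2)^n$ in both cases.
\end{proof}

Now let $W_k=\{sF>0,\ r\le r_k\}$. The open set $\{s\varphi_k>0\}$ projects onto $P_{k-1}\cup P_k$ with intervals as fibres. A partition of unity gives a section, so the projection is a homotopy equivalence. It turns the inclusions of the two ends into those of $P_{k-1}$ and $P_k$. By Lemma \ref{shell} and excision,
\begin{equation}\label{step}
H_*(W_k,W_{k-1})\cong H_*(P_{k-1}\cup P_k,P_{k-1}).
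\end{equation}
For $k\ge2$, the connecting map of $(W_k,W_{k-1})$ factors through the kernel of $H_*(P_{k-1})\to H_*(P_{k-1}\cup P_k)$. By Lemma \ref{kernels}, this kernel already dies in the part of $W_{k-1}$ lying in the $(k-1)$-th shell. So the connecting map vanishes, and $b(W_k)=b(W_{k-1})+b(W_k,W_{k-1})$.

The set $W_1$ is non-empty for both signs. Summing over $k$ and $s$, Lemma \ref{count} gives $b(\{F\ne0\})\ge2+(m-1)^n$. By Mayer-Vietoris in $\R^n$, we conclude that $b(\{F=0\})\ge(m-1)^n+1$. \qed

\section{Maximal affine surfaces}\label{surfaces}

\subsection{Surfaces with a snake at infinity}

\begin{prop}\label{even}
Let $k\geq 2$ be even, and let $h_k$ be twisted or not. The homogenization of $h_k$ is the leading form of an M-polynomial $g$ in three variables with $c(g)\ge\binom{k-1}3$, whose projective surface contains a loop that is non-contractible in $\RP^3$.
\end{prop}

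\begin{proof}
The affine curve $h_j=0$ has $j$ arcs and $\binom{j-1}2$ ovals, so $h_j$ is an M-polynomial. Form the concentrated stack of $\pm h_1,\dots,\pm h_{k-1},h_k$, with $(y,z)=(y_2,y_1)$ and the signs required in Section \ref{concentrated}. Consecutive cones are unions of $j-1$ and $j$ real lines through two different points, and they cross at $j(j-1)$ points. By Theorem \ref{stack} and \eqref{compact}, a linear change of variables turns this stack into an M-polynomial $g$ with the required leading form and with $c(g)\ge\binom{k-1}3$.

Only one component of $Q_j$ leaves $B_j$, and it contains $Z_j$ and $Z_{j+1}$. Let $\Gamma_j$ be its preimage in the sphere $r=r_j$. The function $\varphi_j$ vanishes on the segments $[0,1]\times\{\theta\}$ over $Z_j$. For $j\ge2$, these segments join every component of $\Gamma_j$ to $\Gamma_{j-1}$. The great circle $\Gamma_1$ is connected. Hence antipodal points of $\Gamma_k$ are joined by a path in the surface, and this path closes up through infinity to a non-contractible loop.
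\end{proof}

\subsection{Surfaces with a zigzag at infinity}

\begin{prop}\label{odd}
Let $k$ be odd, let $\delta\in\{0,d_k\}$, and let $I_1,I_2$ be given. There is an M-polynomial $g$ of degree $k$ in three variables whose leading form is a zigzag, with $c(g)\ge\binom{k-1}3+\delta$, and whose projective surface $S$ satisfies $\chi(S)=\frac{4k-k^3}{3}+4\delta$.
\end{prop}

\begin{proof}[Proof for $\delta=0$]
Let $F$ be the concentrated stack of $\pm h_1,\dots,\pm h_k$, formed as above, and let $S$ be its projective surface. We take $z=0$ as the new plane at infinity. That is, we put
\[
g(w,u,x)=\sum_j t^{j^2}w^{k-j}f_j(u,x,1).
\]
This polynomial is regular, by Lemma \ref{shell} applied to the $f_j$ and to their restrictions to $z=0$. The coefficient of $w^k$ is $-1$.

\emph{The curve at infinity.} Identify the line $\{z=0\}\subset\RP^2$ with $\RP^1$, and let $I(j)$ be the arc $I_1$ or $I_2$ containing $p_j$. For small $\varepsilon$, the curve $Q_j$ meets this line at $j$ interior points of $I(j)$, and $f_{j-1}f_{j+1}>0$ on $I(j)$. Over each point of $J$ there is one zero in each shell, so the curve $\hat g=0$ is split over $J$. For $1\le j<k$, the $j$-th layer over $I(j)$ has $j$ empty fibres. It has non-empty fibres between them and at both ends of $I(j)$. So it contains $j-1$ circles and two hooks. Summing over $j$ shows that $\hat g$ is a zigzag.

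\emph{The Euler characteristic.} The surface $\varphi_j=0$ is $\RP^2$ blown up at the $j(j-1)$ points of $Z_j$ and cut along circles. Hence
\begin{equation}\label{chisurface}
\chi(S)=\sum_{j=1}^k\big(1-j(j-1)\big)=\frac{4k-k^3}{3}.
\end{equation}

\emph{The components.} For $1\le j<k$, the ball $B_j$ contains $\binom{j-1}2$ discs bounded by $Q_j$ and $j-1$ half-discs resting on $z=0$. By Lemma \ref{layer}, the $j$-th layer contains a component of $\{g=0\}$ over each of them. This component is compact in the case of a disc. We obtain $\binom{k-1}3$ compact components and $\binom{k-1}2$ further ones. There is at least one more, since the surface has points over the complement of the balls.

Removing circles from $S$ does not change $\chi$. Keeping $\delta$ in the formula for later use, we get
\begin{equation}\label{bsurface}
\begin{split}
b(\{g=0\})=2b_0+2b_2-\chi&\ge4\Big(\binom{k-1}3+\delta\Big)+2\binom{k-1}2+2-\Big(\frac{4k-k^3}3+4\delta\Big)\\
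&=(k-1)^3+1 .
\end{split}
\end{equation}
So $g$ is an M-polynomial.
\end{proof}

The case $\delta\ne0$ is proved in Section \ref{special}.

\section{Maximal $3$-manifolds: proof of Theorem \ref{main}}\label{threefolds}

\subsection{Construction and maximality}

For even $k$ with $2\le k\le m$, take $h_k$ twisted if $\delta_k\ne0$, and untwisted otherwise. Choose $I$ so small that all their homogenizations are snakes. Let $g_k$ be given by Proposition \ref{even} for even $k$, and by Proposition \ref{odd} with $\delta=\delta_k$ for odd $k$. By Lemma \ref{product}, the hypotheses of Theorem \ref{stack} hold with $n=4$. So the concentrated stack $F$ of $g_1,\dots,g_m$ is an M-polynomial. Let $X$ be its projective hypersurface. The section of $\R X$ at infinity is $Q_m$.

The map $H_*(Q_m)\to H_*(\R X)$ has rank at least $3$. Indeed, it is non-zero on a point, on the loop of Proposition \ref{even}, and on the fundamental class, which has odd intersection with that loop in $\R X$. Also $b(\R X,Q_m)=b(\{F=0\})$. By \eqref{pair} and \eqref{smith},
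\[
b(\R X)\ge(m-1)^4+1-(m^3-4m^2+6m)+6=m^4-5m^3+10m^2-10m+8 .
\]
So $X$ is maximal. At least one component of $\R X$ meets the hyperplane at infinity. Therefore \eqref{compact} gives
\[
b_0(\R X)\ge1+\sum_{k=1}^{m-1}\binom{k-1}3+\sum_{k\text{ odd}}\delta_k=1+\binom{m-1}4+\sum_{k\text{ odd}}\delta_k .
\]

\subsection{Euler characteristic computations}

Take $s=+1$, so that $P_0$ and $W_0$ are empty. The interior of $X_+$ consists of an affine part, homotopy equivalent to $W_m$, and of a hypersurface doubly covered by $P_m$. So \eqref{step} gives
\[
\chi(X_+)=\sum_{k=1}^m\big(\chi(P_k)-\chi(P_{k-1}\cap P_k)\big)-\tfrac12\chi(P_m).
\]
The Euler characteristic of a compact $3$-manifold is half that of its boundary. Hence $\chi(P_k)=\chi(Q_k)$. Now let $o$ be odd and $e=o\pm1\ge2$. The boundary of $P_o\cap P_e$ consists of $Q_e$ cut along circles and of a double covering of $Q_o\cap\{f_e\ge0\}$. The set $Q_o\cap\{f_e\ge0\}$ avoids both balls, so it is isotopic to the corresponding set for the cones. By Lemmas \ref{product} and \ref{chicurve},
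\[
\chi(P_o\cap P_e)=\tfrac12\chi(Q_e)+o\,\big(e^2/4-2\delta_e\big).
\]
All the terms $\chi(Q_e)$ with $e$ even cancel. Summing over odd $k<m$, we are left with
\begin{align*}
\chi(X_+)&=\sum_k\Big(\frac{4k-k^3}3+4\delta_k-k\Big(\frac{k^2+1}2-2\delta_{k-1}-2\delta_{k+1}\Big)\Big)\\
&=\frac{5m^2}{12}-\frac{5m^4}{48}+\sum_k\big(4\delta_k+2k(\delta_{k-1}+\delta_{k+1})\big).
\end{align*}
Since $\chi(\R X)=0$, we have $\chi(\R Y_-)=2\chi(X_-)=2-2\chi(X_+)$. This is the formula of Theorem \ref{main}.

It remains to check that the sign of $F$ is the one required in Notation \ref{cover}. Each $\delta_k$ is divisible by $4$, so $\chi(\R Y_+)=2-\chi(\R Y_-)\equiv2-\sigma(Y)$ modulo $16$. As $\sigma(Y)$ is even, Theorem \ref{rokhlin} shows that $\R Y_+$ is not maximal. \qed

\begin{rmk}
Notation \ref{cover} presupposes that one of $\R Y_\pm$ is maximal. Here is a verification for our $X$. Let $\alpha$ generate $H^1(\RP^4)$. As $\alpha^4\ne0$, one half $X_s$ has a class $\gamma\in H_2(X_s)$ on which $\alpha^2$ is non-zero. Its self-intersection is $1$, so its image in $H_2(X_s,\R X)$ is non-zero. This image is killed by $\partial$. It is also killed by $\cap\,\alpha$, because $H_1(\RP^4)\to H_1(\RP^4,X_{-s})=H_1(X_s,\R X)$ vanishes, $\R X$ having a non-contractible loop. So the connecting map in the Smith sequence of the deck involution of $\R Y_s$ is not injective. Hence $b(\R Y_s)\ge b(\R X)+2=b(Y)$.
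\end{rmk}

\section{Surfaces with more components: end of the proof of Proposition \ref{odd}}\label{special}

Let $k=2\kappa+1$ with $\kappa\ge4$, and let $\delta=d_k$. We keep the forms $f_0,\dots,f_{k-2}$ of the case $\delta=0$. The last two shells will be replaced by a double plane, branched along the zero set of
\[
\Delta=f_{k-1}^2-4f_{k-2}f_k .
\]
We work in the affine chart $(y_1,y_2)=(z/\varepsilon x,u/\varepsilon x)$ centred at $p_{k-1}$, where the line $z=0$ is the axis $y_1=0$. Give $y_1$ the weight $\kappa$ and $y_2$ the weight $\kappa-1$. Put $\xi=y_1^{\kappa-1}$, $\eta=y_2^\kappa$ and $M=2\kappa(\kappa-1)$.

\subsection{A singular branch curve}

Let $G$ be given by the Harnack signs on the quadrangle with vertices $(\kappa-1,0)$, $(2\kappa,0)$, $(0,2\kappa)$, $(0,\kappa)$. Change the signs of the variables and of $G$ so that the corner $U_{(0,\kappa)}$ lies in the positive quadrant and $y_2^{2\kappa}$ has a negative coefficient. The part of $G$ of lowest weight is then $a_1\xi-a_2\eta$ with $a_1a_2>0$. The only singular point of the curve is the origin, where two half-branches end.

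Let $\Lambda$ be a product of $2\kappa$ distinct linear forms $y_2+\gamma_iy_1$ with small $\gamma_i>0$. Like the axis $y_2=0$, each of these lines crosses $G=0$ transversally at $\kappa+1$ points other than the origin. By B\'ezout's theorem there are no further intersections. Away from the origin, $\Lambda$ is positive on the closure of $U_v$ whenever $v$ is interior or $v=(0,j)$ with $\kappa\le j<2\kappa$. The part of $\Lambda$ of lowest weight is $\eta^2$.

Choose $\varepsilon$ small and then $\tau>0$ small. Let $f_{k-1}$ and $f_k$ be the forms of degrees $k-1$ and $k$ which equal $G$ and $-\tau\Lambda$ in the chart. Then $f_{k-2}f_k$ has the sign of $\Lambda$ on $B_{k-1}$. Its zero set consists of $Q_{k-2}$, the line $x=0$ and the lines of $\Lambda$. Away from the origin, $Q_{k-1}$ crosses this set transversally at
\[
2\kappa(2\kappa-1)+2\kappa+2\kappa(\kappa+1)=6\kappa^2+2\kappa
\]
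distinct points. Count also the two ends at the origin. Then the set $\{f_{k-1}=0,\ f_{k-2}f_k\ge0\}$, with the origin removed, consists of circles and of $3\kappa^2+\kappa+1$ arcs.

For small $\tau$, the set $\{\Delta\le0\}$ minus the origin is a thin neighbourhood of these circles and arcs. In suitable local coordinates $(q_1,q_2)$, it is given by $q_2^2\le\tau$ along them and by $q_2^2\le\tau q_1$ at the crossings. In weighted polar coordinates this description holds up to the origin, because $a_1\xi-a_2\eta$ has two simple zeros on the circle of directions and $\eta^2>0$ at both. The part of $\Delta$ of lowest weight is
\[
h^0=(a_1\xi-a_2\eta)^2-\tau'\eta^2 ,
\]
with $\tau'>0$ small. It has two distinct positive roots $\xi/\eta$.

\subsection{Smoothing the branch curve}

Let $\Pi$ be the triangle with vertices $(0,0)$, $(2\kappa-2,0)$, $(0,2\kappa)$. Its hypotenuse has weight $M$. It has $2\kappa^2-4\kappa+1$ interior lattice points, of which $\binom{\kappa-1}2$ are even. It contains $\Theta_\kappa$, whose apex has weight $M-\kappa+3<M$.

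\begin{lem}
There is a non-degenerate polynomial $h$ with Newton polygon $\Pi$ and truncation $h^0$ on the hypotenuse, such that $-h$ has the chart given by the twisted signs on a primitive triangulation.
\end{lem}

\begin{proof}
Let $\pi$ be the triangle spanned by the hypotenuse and the point $(2\kappa-3,1)$, which has weight $M-1$. The triangles $\pi$ and $\Theta_\kappa$ are disjoint, so some affine function $\ell$ is positive on $\pi$ and negative on $\Theta_\kappa$. Take the heights $\max(0,\ell)$ on these two triangles and large heights elsewhere. This gives a convex subdivision having both as cells. Refine it by pulling in turn all lattice points outside $\pi$, so that every cell but $\pi$ becomes a primitive triangle.

Use coefficients with the opposites of the twisted signs, taking those of $h^0$ on the hypotenuse. The polynomial on $\pi$ is a quadratic form in $\xi,\eta$ plus a monomial at lattice distance one. It stays non-degenerate as the negative coefficient of $\xi\eta$ tends to $-\infty$. So its chart is that of $\pi$ divided into two primitive triangles. Now apply Theorem \ref{viro}, with $\nu$ normalized to vanish on $\pi$.
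\end{proof}

For small $\epsilon>0$, add to $f_k$, in the chart, the polynomial
\[
\frac{\epsilon^M}{4|f_{k-2}(0)|}\,(h-h^0)\big(y_1/\epsilon^{\kappa},\,y_2/\epsilon^{\kappa-1}\big),
\]
whose degree is less than $k$. The new $\Delta$ satisfies $\epsilon^{-M}\Delta(\epsilon^\kappa y_1,\epsilon^{\kappa-1}y_2)\to h$ as $\epsilon\to0$. This is Viro's smoothing of a semi-quasi-homogeneous singular point \cite[Section 5]{Vir06}. It replaces a neighbourhood of the origin by the plane with the curve $h=0$, respecting signs and coordinate axes. Elsewhere the curve moves by a small isotopy.

\begin{lem}\label{branch}
The new curve $\Delta=0$ is non-singular and has the following properties.
\begin{enumerate}
\item[(i)] $\chi(\{\Delta\le0\})=4\kappa^2-2\delta$.
\item[(ii)] On the line $z=0$, the roots of $\Delta$ are simple, and $\{\Delta\le0\}$ consists of $k-1$ intervals interior to $I(k-1)$.
\item[(iii)] Inside $B_{k-1}$, the set $\{\Delta>0,\ z\ne0\}$ has at least $\binom{k-2}2+\delta$ components whose closures miss $z=0$, and $k-2$ further components.
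\end{enumerate}
\end{lem}

\begin{proof}
(i) The curve $h=0$ has two unbounded arcs. One of them bounds the negative half-disc of the midpoint of the hypotenuse, and so closes off one of the two thin strips arriving at the origin. The other arc must close off the second strip. By Lemma \ref{regions}, $h$ has $2\kappa^2-4\kappa+1$ ovals, of which $\binom{\kappa-1}2+\delta$ have a positive inner side. Hence
\[
\chi(\{\Delta\le0\})=(3\kappa^2+\kappa+1)+(2\kappa^2-4\kappa+1)-2\Big(\binom{\kappa-1}2+\delta\Big)=4\kappa^2-2\delta .
\]

(ii) The polynomial $h(0,y_2)$ gives $2\kappa$ roots, and each of the $\kappa$ non-zero roots of $G(0,y_2)$ gives two. These are all the $4\kappa=\deg\Delta$ roots. They lie in the interior of $I(k-1)$, and $\Delta>0$ on $J$.

(iii) The interior lattice points of the quadrangle give $\binom{2\kappa-1}2-\binom{\kappa-1}2$ components of the first kind, and $h$ gives $\binom{\kappa-1}2+\delta$ more. Along the axis $y_1=0$, there are $\kappa-1$ half-discs of $G$ and $\kappa-1$ positive half-discs of $h$. Finally, the corner $U_{(0,\kappa)}$ of $G$ and the positive corner $U_{(0,2\kappa)}$ of $h$ both lie in the positive quadrant. They are glued along the sector between this axis and the nearest branch of $h^0=0$, and together they form one more half-disc. This makes $2\kappa-1=k-2$.
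\end{proof}

\subsection{The surface}

Put
\[
F=\sum_{j<k}t^{j^2}f_j+t^{k^2-2}f_k,\qquad \rho=t^{2k-3}r,
\]
and define $S$ and $g$ from $F$ as in the case $\delta=0$. The first $k-2$ shells are as before. For $r\ge r_{k-2}$, the function $F/\omega_{k-2}$ is
\[
f_{k-2}+\rho f_{k-1}+\rho^2f_k+O(t^2/\rho).
\]
The proof of Lemma \ref{shell} applies with $\lambda=\rho/(1+\rho)$. It shows that this part of $S$, including its points at infinity, is the non-singular double plane $f_{k-2}+\rho f_{k-1}+\rho^2f_k=0$ cut along the circles $\rho=0$. By Lemma \ref{branch}(ii), the same argument applies to the section $z=0$. So $g$ is regular.

By Lemma \ref{branch}(i), the double plane has Euler characteristic $2\chi(\{\Delta\ge0\})=2-8\kappa^2+4\delta$. The last two terms of \eqref{chisurface} add up to $2-8\kappa^2$. Therefore $\chi(S)=\frac{4k-k^3}3+4\delta$.

Redefine $r_{k-1}$ as the radius at which $\rho=\tau^{-1/2}$. For $r\le r_{k-1}$, the last term of $F$ is $O(\sqrt\tau\,\omega_{k-1})$. So Lemma \ref{layer} still holds for the layers of index $j\le k-2$. The $(k-1)$-th layer is now the part of $S$ with $r_{k-2}<r\le\infty$, over $B_{k-1}$ or over $I(k-1)$. It is empty over prescribed compact subsets of $\{\Delta<0\}$, and it has two points in each fibre over prescribed compact subsets of $\{\Delta>0\}$.

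By Lemma \ref{branch}(ii), the curve $\hat g=0$ is still split over $J$, and its last layer still contains $k-2$ circles and two hooks. So $\hat g$ is a zigzag. By Lemma \ref{branch}(iii), the last layer gives as many components of $\{g=0\}$ as before, together with $\delta$ additional compact ones. Thus $c(g)\ge\binom{k-1}3+\delta$, and \eqref{bsurface} shows that $g$ is an M-polynomial. \qed

\section{Proofs of Theorems \ref{theorem1} and \ref{theorem2}}\label{end}

\begin{proof}[Proof of Theorem \ref{theorem1}]
In Theorem \ref{main}, take $\delta_k=d_k$ for odd $k$ and $\delta_k=0$ for even $k$. Then
\[
\sum_k\delta_k=\sum_{a=2}^{m/2-3}4\Big\lfloor\frac{a^2}4\Big\rfloor=\frac{(m-4)(m-5)(m-6)}{24}-\frac{m-4-\bar m}4=\frac{m^3}{24}-\frac{5m^2}8+\frac{17m}6-4+\frac{\bar m}4 .
\]
This number is positive for $m\ge10$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
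Take $\delta_k=d_k=k^2/4+O(k)$ for even $k$ and $\delta_k=0$ for odd $k$. Then
\[
\sigma(Y)-\chi(\R Y_-)=\sum_{k<m,\ k\text{ odd}}\big(2k^3+O(k^2)\big)=\frac{m^4}4+O(m^3).
\]
Hence $\chi(\R Y_-)\sim\sigma(Y)-m^4/4\sim-m^4/24$, whereas $\sigma(Y)\sim5m^4/24$.
\end{proof}

\end{document}
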